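\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Matrix resonators and large values of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower bounds for $|\zeta(\sigma+it)|$ on subsets of $[T^\beta,T]$ of measure at least $T^\beta$, uniformly for $1/2+1/\log\log T\le\sigma\le1$. For every fixed $1/2<\sigma<1$, they improve the best known constant in Montgomery's $\Omega$-theorem and exceed by a power the bound obtainable from any GCD sum. For $\sigma=1$ we find values larger than $e^\gamma(\log\log T+\log\log\log T-0.533)$ on $[1,T]$. The proof replaces the coefficient vector of a resonator by a positive semidefinite matrix.
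\end{abstract}

\maketitle

\section{Introduction}

We write $\log_j$ for the $j$-fold iterated logarithm. For fixed $1/2<\sigma<1$, Montgomery \cite{M} showed that
\begin{equation}\label{mont}
\max_{T^\beta\le t\le T}\log|\zeta(\sigma+it)|\ge (c+o(1))\frac{(\log T)^{1-\sigma}}{(\log_2T)^\sigma}
\end{equation}
for some positive $c$ and $\beta$, and he conjectured that the order of magnitude is correct. Aistleitner \cite{A} gave a new proof by combining the resonance method (see \cite{S}) with large greatest common divisor (GCD) sums. Bondarenko and Seip \cite[Theorem 1]{BS} then gave a version that is uniform for $1/2+1/\log_2T\le\sigma\le1-1/\log_2T$. Their constant, with $\beta=1/2$, is at least $1/(2-2\sigma)$ and behaves like $\sqrt{|\log(2\sigma-1)|/2}$ when $\sigma\searrow1/2$.

Several improvements have followed. Dong and Wei \cite{DW}, adapting work of de la Bret\`eche and Tenenbaum \cite{BT}, obtained $c\sim\sqrt{2(1-\beta)|\log(2\sigma-1)|}$ when $\sigma\searrow1/2$. Yang \cite{Y} and Yang and Zhao \cite{YZ} found explicit constants, which do not exceed $(1-\beta)^{1-\sigma}\sigma^\sigma/(1-\sigma)$. The work closest to ours is that of Dong, Yang, Zhao, and Zhou \cite{DYZZ}. They optimize the entropy of the resonator, which leads to a constant $\mathcal E_\sigma$, and prove \eqref{mont} with $c=\min(1-\beta,\sigma-1/2)^{1-\sigma}\mathcal E_\sigma$. (Their theorem also gives a measure estimate and applies to every direction of $\log\zeta$.) For Dirichlet $L$-functions to almost all prime moduli, they use positive semidefinite matrices to reach a larger constant $\mathcal E_\sigma^+$.

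In this paper we prove \eqref{mont} unconditionally with $c=(1-\beta)^{1-\sigma}\nu(\sigma)$, where $\nu(\sigma)>\mathcal E_\sigma^+>\mathcal E_\sigma$. The estimate is uniform in $\sigma$ and extends to the line $\sigma=1$.

The main idea is borrowed from coding theory. The bounds of McEliece, Rodemich, Rumsey, and Welch \cite{MRRW} for binary codes were recently improved in \cite{O} and by Alrabiah and Guruswami \cite{AG}. The latter authors apply the ``pretty good measurement'' \cite{HW} to mixed quantum states and observe that a little mixing always pays. We use the same device, with the sequences $(p^{it})_p$ in the role of code words. No knowledge of quantum information theory is assumed.

\section{Statement of main results}

By a \emph{state} on $\Z$ or $\N$ we mean a positive semidefinite matrix $\rho=(\rho_{mn})$, indexed by that set, with trace $1$ and finitely many nonzero entries. With $d_m:=\rho_{mm}$ and $\lambda$ running over the eigenvalues of $\rho$, we put
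\[
H(\rho):=-\sum_m d_m\log d_m,\quad S(\rho):=-\sum_\lambda\lambda\log\lambda,\quad \chi(\rho):=H(\rho)-S(\rho).
\]
The diagonal is a doubly stochastic image of the eigenvalues, so $\chi(\rho)\ge0$. For a state on $\Z$ and $j\ge0$, we also put
\[
c_j(\rho):=\sum_m\frac{|\rho_{m,m+j}|^2}{\sqrt{d_md_{m+j}}},\qquad c(\rho):=c_1(\rho),
\]
where $0/0=0$. Since $|\rho_{mn}|^2\le d_md_n$, we have $0\le c_j(\rho)\le c_0(\rho)=1$. Our constants are defined in terms of
\[
F(u):=\sup_\rho\big(uc(\rho)-\chi(\rho)\big),\qquad u\ge0,
\]
the supremum being over all states on $\Z$. For $1/2<\sigma<1$, let
\begin{equation}\label{nu}
\nu(\sigma):=\frac{1}{\sigma^{2\sigma}(1-\sigma)^{1-\sigma}}\left(\int_0^\infty\frac{F(u)}{u^{1+1/\sigma}}\,du\right)^{\sigma},\qquad b(\sigma):=\nu(\sigma)-\frac1{1-\sigma},
\end{equation}
and let
\[
b(1):=1+\int_0^1\frac{F(u)}{u^2}\,du+\int_1^\infty\frac{F(u)-u}{u^2}\,du.
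\]

\begin{thm}\label{main}
The function $b$ is continuous and nonincreasing on $(1/2,1]$, with
\[
b(1)>-0.533\qquad\text{and}\qquad b(\sigma)\sim\sqrt{2|\log(2\sigma-1)|}\quad(\sigma\searrow1/2).
\]
Fix $0\le\beta<1$ and $\varepsilon>0$, and set $X:=(1-\beta)\log T\log_2T$. If $T$ is large enough, then for every $\sigma$ in $[1/2+1/\log_2T,\,1]$, the set of $t$ in $[T^\beta,T]$ for which
\begin{equation}\label{mainbound}
|\zeta(\sigma+it)|\ge\prod_{p\le X}\big(1-p^{-\sigma}\big)^{-1}\cdot\exp\left(\big(b(\sigma)-\varepsilon-\varepsilon|b(\sigma)|\big)\frac{X^{1-\sigma}}{\log X}\right)
\end{equation}
has measure at least $T^\beta$.
\end{thm}

For fixed $1/2<\sigma<1$, the prime number theorem now gives \eqref{mont} with
\begin{equation}\label{fixed}
c=(1-\beta)^{1-\sigma}\nu(\sigma),\qquad\text{where}\quad\nu(\sigma)>\frac1{1-\sigma}-0.533.
\end{equation}
The constant predicted by Lamzouri \cite[Remark 2]{La} for the true maximum is given by the formula for $\nu(\sigma)$ with $\log I_0$ in place of $F$, where $I_0$ is the modified Bessel function.

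For $\sigma=1$ and large $T$, Theorem~\ref{main} yields
\[
\max_{T^\beta\le t\le T}|\zeta(1+it)|\ge e^\gamma\big(\log_2T+\log_3T+\log(1-\beta)-0.533\big).
\]
Aistleitner, Mahatab, and Munsch \cite{AMM} proved such a bound with an unspecified constant, and Dong and Wei \cite{DW} had $-1.3266\ldots$ in place of $-0.533$. The value conjectured by Granville and Soundararajan \cite{GS} is $-0.0885\ldots$.

Our second theorem compares \eqref{fixed} with what the earlier constructions can give. The constant $\mathcal E_\sigma^+$ of \cite{DYZZ} is the supremum of
\begin{equation}\label{eplus}
\int_0^\infty y^{-\sigma}\sum_m\rho(y)_{m,m+1}\,dy\Big/\left(\int_0^\infty\Big(H(\rho(y))-\frac12S(\rho(y))\Big)dy\right)^{1-\sigma}
\end{equation}
over step functions $\rho(y)$ whose values are real states on $\Z$, trivial outside a compact interval. Here a state is called trivial if it has only one nonzero entry. Restriction to rank one gives $\mathcal E_\sigma$. We also set
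\[
Q_\sigma(N):=\sup_f\sum_{m,n}f(m)f(n)\frac{(m,n)^{2\sigma}}{(mn)^\sigma},
\]
where $f\ge0$ is supported on at most $N$ positive integers and $\sum f(n)^2=1$. The method of GCD sums produces values of $|\zeta(\sigma+it)|$ on $[T^\beta,T]$ of order at most $Q_\sigma(T^{1-\beta})^{1/2}$; see \cite{DW}. For instance, the sum $\sum_{mk=n}f(m)f(n)k^{-\sigma}$ used in \cite{BS} is at most $(\zeta(2\sigma)Q_\sigma(N))^{1/2}$ by the Cauchy--Schwarz inequality.

\begin{thm}\label{beyond}
Let $1/2<\sigma<1$. Then $\nu(\sigma)>\mathcal E_\sigma^+$. Moreover, there is an $\eta=\eta(\sigma)>0$ such that for each $0\le\beta<1$ and all large $T$,
\[
\max_{T^\beta\le t\le T}|\zeta(\sigma+it)|\ge Q_\sigma(T^{1-\beta})^{1/2+\eta}.
\]
\end{thm}

\section{Matrix resonators---general considerations}

A resonator $R$ serves to produce a measure $|R(t)|^2dt$ that has large Fourier coefficients at the points $\log k$ and gives little mass to small sets. We will obtain a measure with these two properties from an arbitrary state. The construction is the pretty good measurement, used as in \cite{AG}, and part (b) below is a form of the strong converse for quantum channels \cite{W}. We write $|E|$ for the Lebesgue measure of a set of reals.

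\begin{lem}\label{measure}
Let $\rho$ be a state on $\N$ and $T>0$. There is a probability measure $\mu$ on $[-T/4,T/4]$ with the following properties.

{\rm(a)} For every positive integer $k$,
\[
\int k^{-it}d\mu(t)\ge C_k:=\sum_m\frac{|\rho_{m,km}|^2}{\sqrt{d_md_{km}}}.
\]

{\rm(b)} For every finite $\mathcal N\subset\N$, every $\Lambda>0$, and every Borel set $E$,
\[
\mu(E)\le 8\Lambda\,\#\mathcal N\,\frac{|E|}{T}+2\sum_{m\notin\mathcal N}d_m+\sum_{\lambda>\Lambda}\lambda,
\]
where the last sum is over the eigenvalues of $\rho$.
\end{lem}

When $\rho_{mn}=f(m)f(n)$ with $f\ge0$, we recognize the usual quantity $C_k=\sum_m f(m)f(km)$. The advantage of higher rank is that $\Lambda$ may be small, so that $\mathcal N$ may have many more than $T$ elements.

\begin{proof}
We restrict all matrices to the indices $m$ with $d_m>0$. Let $U_t$ be the diagonal matrix with entries $m^{-it}$, let $\E_t$ denote the average over $0\le t\le T/4$, and set
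\[
\rho_t:=U_t\rho U_t^*,\qquad \Sigma:=\E_t\,\rho_t,\qquad G:=\Sigma^{1/2}.
\]
If $\Sigma v=0$, then $\sum_n\rho_{mn}v_nn^{it}=0$ for all $m$ and all $t$ in an interval, whence $d_mv_m=0$. Thus $\Sigma$ is invertible. We also note that
\begin{equation}\label{rows}
\sum_n|G_{mn}|^2=\Sigma_{mm}=d_m.
\end{equation}
The matrices $M_t:=G^{-1}\rho_tG^{-1}$ are positive semidefinite and $\E_tM_t=I$. Hence $\tr(\rho_tM_{t'})$ is a probability density with respect to $\E_t\E_{t'}$. We let $\mu$ be the resulting distribution of $t-t'$.

To prove (a), set $A:=\E_t\,k^{-it}\rho_t$. Then $A_{m,km}=\rho_{m,km}$ and, in the Hilbert--Schmidt norm,
\[
\int k^{-it}d\mu(t)=\tr(AG^{-1}A^*G^{-1})=\|G^{-1/2}AG^{-1/2}\|^2.
\]
Let $B$ be the matrix whose only nonzero entries are $B_{m,km}=b_m:=\rho_{m,km}/\sqrt{d_md_{km}}$. By the Cauchy--Schwarz inequality,
\[
C_k=\tr(AB^*)\le\|G^{-1/2}AG^{-1/2}\|\,\|G^{1/2}BG^{1/2}\|.
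\]
Using $2|b_mb_n|\le|b_m|^2+|b_n|^2$ and then \eqref{rows}, we get
\begin{align*}
\|G^{1/2}BG^{1/2}\|^2&=\sum_{m,n}b_m\overline{b_n}\,G_{km,kn}G_{nm}\le\sum_m|b_m|^2\sum_n|G_{km,kn}||G_{mn}|\\
&\le\sum_m|b_m|^2\sqrt{d_{km}d_m}=C_k,
\end{align*}
and (a) follows.

To prove (b), write $\rho=\rho'+\rho''$, where $\rho''$ is the part of the spectral decomposition with eigenvalues larger than $\Lambda$. Let $P$ be the coordinate projection onto $\mathcal N$ and $P^\perp:=I-P$. Since $(P-P^\perp)\rho'(P-P^\perp)\ge0$, we have $\rho'\le2P\rho'P+2P^\perp\rho'P^\perp$. As $P$ commutes with $U_t$, it follows that
\[
\rho_t\le2\Lambda P+U_t\Delta U_t^*,\qquad \Delta:=2P^\perp\rho P^\perp+\rho''.
\]
For fixed $t'$ we have $\E_t\one_E(t-t')\le4|E|/T$. Therefore
\[
\mu(E)\le\frac{8\Lambda|E|}{T}\,\E_{t'}\tr(PM_{t'})+\E_t\E_{t'}\tr(U_t\Delta U_t^*M_{t'})=\frac{8\Lambda|E|}T\tr P+\tr\Delta,
\]
which gives (b).
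\end{proof}

We now apply this to a tensor product with one factor for each prime.

\begin{lem}\label{product}
Fix $0\le\beta<1$ and $0<\kappa<1-\beta$. Let $T$ be sufficiently large and $L:=\log T$. For each prime $p\le L^{3/2}$, let $\rho_p$ be a state on $\Z$ whose nonzero diagonal entries and nonzero eigenvalues are at least $L^{-3}$, and suppose that
\[
\sum_pH(\rho_p)\le L\log L\qquad\text{and}\qquad\sum_p\chi(\rho_p)\le\kappa L.
\]
Then for every $1/2\le\sigma\le1$, we have
\[
|\zeta(\sigma+it)|\ge(1-L^{-1/30})\,\mathcal P,\qquad\mathcal P:=\prod_{p\le L^{3/2}}\ \sum_{j\ge0}\frac{c_j(\rho_p)}{p^{j\sigma}},
\]
on a subset of $[T^\beta,T]$ of measure at least $T^\beta$.
\end{lem}

\begin{proof}
After a shift of indices, each $\rho_p$ is supported on the nonnegative integers. Identifying $(j_p)_p$ with $\prod p^{j_p}$, we view $\rho:=\bigotimes_p\rho_p$ as a state on $\N$, and we let $\mu$ be the measure of Lemma~\ref{measure}. The entropies $H$ and $S$ add over the factors, and $C_k$ is multiplicative with $C_{p^j}=c_j(\rho_p)$. Thus
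\begin{equation}\label{sums}
\sum_k\frac{C_k}{k^\sigma}=\mathcal P\ge1,\qquad\sum_k\frac{C_k\log k}{k^\sigma}\le\mathcal P\sum_{p\le L^{3/2}}\sum_{j\ge1}\frac{j\log p}{p^{j/2}}\ll\mathcal PL^{3/4}.
\end{equation}

If $m$ is chosen with probability $d_m$, then $-\log d_m$ is a sum of independent variables with values in $[0,3\log L]$. Its mean is $H(\rho)$, so its variance is at most $3L(\log L)^2$. By Bernstein's inequality, it deviates from its mean by more than $L^{19/20}$ with probability at most $\exp(-L^{17/20})$. The same holds for $-\log\lambda$, with mean $S(\rho)\le H(\rho)$, when an eigenvalue $\lambda$ is chosen with probability $\lambda$. We take
\[
\mathcal N:=\{m:\ -\log d_m\le H(\rho)+L^{19/20}\},\qquad\Lambda:=\exp(-S(\rho)+L^{19/20}),
\]
so that $\Lambda\,\#\mathcal N\le T^{\kappa+o(1)}$. With $\eta:=(1-\beta-\kappa)/4$, Lemma~\ref{measure}(b) shows that
\begin{equation}\label{small}
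\mu(E^*)\le4\exp(-L^{17/20})\qquad\text{whenever }|E^*|\le T^{\beta+3\eta}.
\end{equation}

The entire function $\zeta_0(s):=\zeta(s)-1/(s-1)$ is $O(1+|\operatorname{Im}s|)$ for $\operatorname{Re}s\ge1/2$. Set
\[
V:=(1-L^{-1/25})\mathcal P,\qquad E:=\{v\in[-T,T]:\ |\zeta_0(\sigma+iv)|>V\}.
\]
It suffices to show that $|E|>T^{\beta+\eta}$. Indeed, $E$ is symmetric, and so $E\cap[T^{\beta+\eta/2},T]$ will then have the required properties. Assume to the contrary that $|E|\le T^{\beta+\eta}$, and put
\[
E^*:=[-T^\eta,T^\eta]\cup\big\{t:\ |E\cap[t-2T^\eta,t+2T^\eta]|\ge L^{-3}\big\}.
\]
Then $|E^*|\le2T^\eta+4T^\eta L^3|E|\le T^{\beta+3\eta}$, so \eqref{small} applies.

Let $\sigma':=\sigma+1/L$, and suppose that $|t|\le T/4$, $t\notin E^*$, and $|u|\le T^\eta$. Since $\zeta_0(s)/s$ is bounded for $\operatorname{Re}s\ge\sigma$, we have the Poisson inequality
\[
\log|\zeta_0(\sigma'+i(t+u))|\le\frac1\pi\int_{-\infty}^\infty\frac{L\log|\zeta_0(\sigma+iv)|}{1+L^2(t+u-v)^2}\,dv.
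\]
Here $\log|\zeta_0(\sigma+iv)|\le\log V+O(\log(2+|v|))$ for all $v$. On the interval $|v-t|\le2T^\eta$, the error term is needed only on a set of measure at most $L^{-3}$, which contributes $O(1/L)$. Outside this interval it contributes $O(T^{-\eta})$. Hence
\begin{equation}\label{local}
|\zeta_0(\sigma'+i(t+u))|\le V(1+O(1/L)).
\end{equation}

Fix $\Phi:=g*g$, where $g\ge0$ is smooth, even, supported in $[-1/2,1/2]$, and $\int g^2=1$. Set $Y:=L^{4/5}$ and define $K$ by $\int K(u)e^{-iux}du=\Phi(x/Y)$. Then $K\ge0$, $\int K=1$, and $K(u)\ll_AY(1+Y|u|)^{-A}$ for every $A$. The identity
\[
\int_{-\infty}^\infty\zeta_0(s+iu)K(u)\,du=D(s)-\int_0^Ye^{(1-s)x}\Phi(x/Y)\,dx,\quad D(s):=\sum_k\frac{\Phi(Y^{-1}\log k)}{k^s},
\]
is clear for $\operatorname{Re}s>1$ and extends analytically to $\operatorname{Re}s>1/2$. For $s=\sigma'+it$ with $t$ as above, the integral over $[0,Y]$ is $O(e^YT^{-\eta})$ by integration by parts. So \eqref{local} and the decay of $K$ give $|D(\sigma'+it)|\le V(1+O(1/L))$. On $E^*$ we use the trivial bound $|D|\le e^Y$ and \eqref{small}. Altogether,
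\[
\left|\int D(\sigma'+it)\,d\mu(t)\right|\le V(1+O(1/L)).
\]
On the other hand, $k^{-1/L}\Phi(Y^{-1}\log k)$ is nonnegative and at least $1-O(Y^{-1}\log k)$. By Lemma~\ref{measure}(a) and \eqref{sums}, the same integral is at least $(1-O(L^{-1/20}))\mathcal P$. This contradicts the definition of $V$.
\end{proof}

\section{The extremal problem for states and proof of Theorem~\ref{main}}

\subsection{Background on the extremal problem}

Lemma~\ref{product} asks us to make $\sum_pc(\rho_p)p^{-\sigma}$ large for a given value of $\sum_p\chi(\rho_p)$, and $F$ arises when we introduce a Lagrange multiplier. Let $F_1$ be defined like $F$, but with states of rank one only. For $\rho=\psi\psi^*$ we have $c(\rho)=\sum_m|\psi_m\psi_{m+1}|$ and $\chi(\rho)=H(\rho)$, so we may take $\psi\ge0$. Both functions are convex and nondecreasing with slopes at most $1$, and $0\le F_1(u)\le F(u)\le u$.

Two families of rank one will be useful. The \emph{flat state} of length $\ell$, which underlies G\'al's construction \cite{G} and is used in \cite{BS}, has $\psi_m=\ell^{-1/2}$ for $0\le m<\ell$. It satisfies $c_j=\max(1-j/\ell,0)$ and $\chi=\log\ell$. The choice $\ell=\lceil u\rceil$ shows that
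\begin{equation}\label{large}
F_1(u)\ge u-1-\log(1+u).
\end{equation}
The state $\tau_x$ has $\psi=(x,\sqrt{1-2x^2},x)$, and
\begin{equation}\label{three}
c(\tau_x)\sim2x,\qquad\chi(\tau_x)\sim4x^2\log(1/x)\qquad(x\searrow0).
\end{equation}

\begin{lem}\label{smallu}
When $u\searrow0$, we have $F(u)\sim F_1(u)\sim u^2/(4\log(1/u))$.
\end{lem}

\begin{proof}
The lower bound follows from \eqref{three} with $x=u/(4\log(1/u))$.

For the upper bound, we extend the definition of $\chi$ to positive semidefinite matrices of any trace. We use Lindblad's theorem \cite{Li} that the relative entropy $\tr A(\log A-\log B)$ does not increase when a trace preserving completely positive map, such as the deletion of off-diagonal blocks, is applied to both $A$ and $B$. Let $R_m$ and $\rho^{(m)}$ be the principal submatrices of a state $\rho$ with index sets $\{m,m+1,m+2,\ldots\}$ and $\{m,m+1\}$, respectively. For $A=R_m$ and $B=d_m\oplus R_{m+1}$, the relative entropy is $\chi(R_m)-\chi(R_{m+1})$. After deleting the entries that connect $\{m,m+1\}$ to the other indices, it becomes $\chi(\rho^{(m)})$. Summing over $m$, we obtain
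\begin{equation}\label{super}
\chi(\rho)\ge\sum_m\chi(\rho^{(m)}).
\end{equation}

Suppose that $\rho^{(m)}$ has diagonal entries $a\ge a'>0$ and off-diagonal entry $z$. Its eigenvalues are $a+\delta$ and $a'-\delta$, where $\delta\ge0$ and $\delta(a-a'+\delta)=|z|^2$. Since $x^{-1}\operatorname{artanh}x$ increases on $(0,1)$,
\[
\chi(\rho^{(m)})=\int_0^\delta\log\frac{a+s}{a'-s}\,ds\ge\frac{\log(a/a')}{a-a'}\int_0^\delta(a-a'+2s)\,ds=\frac{|z|^2}{\sqrt{aa'}}\,\phi(r).
\]
Here $r:=\sqrt{a'/a}$, the function $\phi(r):=2r\log(1/r)/(1-r^2)$ increases on $(0,1]$, and the case $a=a'$ is understood as a limit. Let $u\le1/2$. If $\phi(r)<u$, then $r<u$, and so $\phi(r)\ge2r\log(1/u)$. As $|z|^2/\sqrt{aa'}\le ar$, we get in all cases
\[
u\frac{|z|^2}{\sqrt{aa'}}-\chi(\rho^{(m)})\le a\max_{r\ge0}r\big(u-2r\log(1/u)\big)=\frac{au^2}{8\log(1/u)}.
\]
We sum over $m$, using \eqref{super} and $\sum_m\max(d_m,d_{m+1})\le2$.
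\end{proof}

By \eqref{large} and Lemma~\ref{smallu}, the integrals defining $\nu$ and $b$ converge, and $b$ is continuous on $(1/2,1)$. When $\sigma\searrow1/2$, the integral in \eqref{nu} is asymptotic to
\[
\frac14\int_1^\infty e^{-(2-1/\sigma)v}\,\frac{dv}v\sim\frac{|\log(2\sigma-1)|}4,
\]
which gives $b(\sigma)\sim\sqrt{2|\log(2\sigma-1)|}$. When $\sigma\nearrow1$, it equals $\sigma/(1-\sigma)+b(1)-1+o(1)$. Hence $(1-\sigma)\nu(\sigma)=1+(1-\sigma)(b(1)+o(1))$, and $b$ is continuous at $1$.

For $\sigma<1$, define $\lambda_\sigma>0$ by
\begin{equation}\label{lambda}
\int_0^\infty F\big((\lambda_\sigma/y)^\sigma\big)\,dy=\frac{\sigma}{1-\sigma}.
\end{equation}
A change of variables shows that $\nu(\sigma)=\lambda_\sigma^{-\sigma}/(1-\sigma)$. Suppose that $c(y)$ and $h(y)$ are nonnegative functions with $\int_0^\infty h(y)\,dy\le1$ and $uc(y)-h(y)\le F(u)$ for all $u$ and $y$. Taking $u=(\lambda_\sigma/y)^\sigma$ and integrating, we find that
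\begin{equation}\label{weak}
\int_0^\infty c(y)y^{-\sigma}dy\le\nu(\sigma).
\end{equation}
These remarks remain valid if $F$ is replaced throughout, also in \eqref{nu}, by $F_1$ or $(F+F_1)/2$. The next lemma says that \eqref{weak} is sharp.

\begin{lem}\label{profile}
For $1/2<\sigma\le1$, there are nonincreasing functions $c_\sigma$ and $h_\sigma$ on $(0,\infty)$ such that every pair $(c_\sigma(y),h_\sigma(y))$ is a limit of pairs $(c(\rho),\chi(\rho))$, and
\[
\int_0^\infty h_\sigma(y)\,dy=1,\qquad\int_0^\infty\big(c_\sigma(y)-\one_{(0,1]}(y)\big)y^{-\sigma}dy=b(\sigma).
\]
\end{lem}

\begin{proof}
Let $F'$ be the right derivative of $F$. Along a maximizing sequence for $F(u)$, every limit point of $c(\rho)$ is a subgradient of $F$ at $u$. So if $F$ is differentiable at $u$, then $(F'(u),uF'(u)-F(u))$ is a limit of pairs $(c(\rho),\chi(\rho))$. By right continuity, this holds for all $u>0$. Both coordinates are nondecreasing in $u$. We let $(c_\sigma(y),h_\sigma(y))$ be this pair for $u=(\lambda_\sigma/y)^\sigma$, where $\lambda_1:=1$.

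If $\sigma<1$, then integration by parts in \eqref{lambda} gives $\int_0^\infty uF'(u)\,dy=1/(1-\sigma)$, and both identities follow. If $\sigma=1$, then $\int_0^\infty h_\sigma(y)\,dy=\int_0^\infty(F(u)/u)'du=1$, and the second integral is the limit when $U\to\infty$ of
\[
\int_0^U\frac{F'(u)}u\,du-\log U=\frac{F(U)}U+\int_0^U\frac{F(u)}{u^2}\,du-\log U.
\]
This limit is $b(1)$.
\end{proof}

We note that for $0\le c\le1$ and $y>0$,
\begin{equation}\label{mono}
\big(c-\one_{(0,1]}(y)\big)y^{-\sigma}\quad\text{is nonincreasing in }\sigma.
\end{equation}
If $\sigma<\sigma_1\le1$, then \eqref{weak} applied to $(c_{\sigma_1},h_{\sigma_1})$ therefore gives $b(\sigma)\ge b(\sigma_1)$. It remains to prove \eqref{mainbound}, where we may assume that $\varepsilon<1$, and the bound for $b(1)$. We will use repeatedly that $X/\log X\sim(1-\beta)L$, where $L=\log T$.

\subsection{The case $\sigma_0\le\sigma\le1$}

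Let $\sigma_0>1/2$ be fixed. By uniform continuity, there is a finite set of points $\sigma_1\le1$ such that each $\sigma$ in $[\sigma_0,1]$ satisfies $\sigma\le\sigma_1$ and $b(\sigma)\le b(\sigma_1)+\varepsilon/4$ for one of them. We may therefore fix $\sigma_1$.

Consider the functions $c_{\sigma_1}(y/\theta)$ and $h_{\sigma_1}(y/\theta)$ with $\theta<1$. For them, the two integrals in Lemma~\ref{profile} equal $\theta$ and $\theta^{1-\sigma_1}b(\sigma_1)-\int_\theta^1y^{-\sigma_1}dy$. We choose first $\theta$ close to $1$, then a small $\delta<\varepsilon/24$, and finally approximate these monotone functions by step functions on $[\delta,1/\delta]$. This produces a step function $\rho(y)$, with states as values, such that
\begin{gather}
\int_0^\delta\log(2/y)\,dy+\int_\delta^{1/\delta}\chi(\rho(y))\,dy<1,\label{cost}\\
\int_\delta^{1/\delta}\big(c(\rho(y))-\one_{(0,1]}(y)\big)y^{-\sigma_1}dy\ge b(\sigma_1)-\varepsilon/4.\label{gain}
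\end{gather}
Let $\rho_p$ be the flat state of length $\ell_p:=\lceil X/p\rceil$ for $p\le\delta X$, let $\rho_p:=\rho(p/X)$ for $\delta X<p\le X/\delta$, and let $\rho_p$ be trivial otherwise. By \eqref{cost} and the prime number theorem, the hypotheses of Lemma~\ref{product} hold for some $\kappa<1-\beta$ and all large $T$.

For $p\le\delta X$, the factor of $\mathcal P$ at $p$ is at least
\[
\sum_{j\ge0}\Big(1-\frac j{\ell_p}\Big)p^{-j\sigma}=\frac1{1-p^{-\sigma}}\Big(1-\frac1{\ell_p(p^\sigma-1)}\Big)\ge\frac{1-4X^{-\sigma}}{1-p^{-\sigma}}.
\]
For $\delta X<p\le X/\delta$, its logarithm is at least $c(\rho_p)p^{-\sigma}-p^{-2\sigma}$. The prime number theorem now gives, uniformly in $\sigma$,
\[
\log\Big(\mathcal P\prod_{p\le X}(1-p^{-\sigma})\Big)\ge\left(\int_\delta^{1/\delta}\frac{c(\rho(y))-\one_{(0,1]}(y)}{y^{\sigma}}\,dy-6\delta+o(1)\right)\frac{X^{1-\sigma}}{\log X}.
\]
By \eqref{mono} and \eqref{gain}, the coefficient on the right is at least $b(\sigma)-3\varepsilon/4+o(1)$. Since $L^{-1/30}=o(1/\log X)$, Lemma~\ref{product} yields \eqref{mainbound}.

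\subsection{The case $1/2+1/\log_2T\le\sigma\le\sigma_0$}\label{half}

Here we use a two-sided variant of the resonator in \cite{BS}. Put $M:=|\log(2\sigma-1)|$, so that $e^M\le\frac12\log L$. In this subsection, asymptotic relations refer to $M\to\infty$ and are uniform in $T$ under this condition.

Let $\theta:=1-\varepsilon/4$ and write $y_p:=p/X$. For the primes with $M\le\log y_p\le e^M/M$, we take
\[
\rho_p:=\tau_{x_p},\qquad x_p:=\frac{\theta}{\sqrt{2My_p}\,\log y_p},
\]
and we let $\rho_p$ be trivial for all other primes. The selected primes satisfy $p\le L^{3/2}$ and $x_p^2\ge L^{-3}$, as well as
\[
\log p\sim\log X,\qquad y_p^{\sigma-1/2}\sim1,\qquad\log(1/x_p)\sim\tfrac12\log y_p.
\]
Summing over these primes, we get from the prime number theorem that
\[
\sum_p\frac1{y_p\log y_p}\sim\frac X{\log X}\int_M^{e^M/M}\frac{dv}v\sim\frac{MX}{\log X}.
\]
It now follows from \eqref{three} that
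\[
\sum_pH(\rho_p)=\sum_p\chi(\rho_p)\sim\frac{\theta^2X}{\log X},\qquad\sum_p\log\Big(1+\frac{c(\rho_p)}{p^\sigma}\Big)\sim\theta\sqrt{2M}\,\frac{X^{1-\sigma}}{\log X}.
\]
Thus Lemma~\ref{product} applies with $\kappa=\theta(1-\beta)$. The logarithm of the right-hand side of \eqref{mainbound} is asymptotic to $(1-\varepsilon)\sqrt{2M}\,X^{1-\sigma}/\log X$, since the Euler product contributes only $O(X^{1-\sigma}/\log X)$. Hence \eqref{mainbound} follows, provided $\sigma_0$ is close enough to $1/2$ in terms of $\varepsilon$ and $\beta$.

\subsection{The constant on the line $\sigma=1$}

For large $u$, we use states of rank two.

\begin{lem}\label{gauss}
For $u\ge0$ and $0<w\le0.3$, we have $F(u)\ge ue^{-w}-\frac12\log(2.045/w)$.
\end{lem}

\begin{proof}
Set $v:=0.627/w\ge2.09$, $\alpha:=(8v)^{-1/2}$, and $\xi:=e^{-\pi^2v/2}<3.4\cdot10^{-5}$. Define
\[
\rho_{mn}:=\sqrt{d_md_n}\cos(\alpha(m-n)),\qquad d_m:=e^{-2m^2/v}/Z,\qquad Z:=\sum_{m\in\Z}e^{-2m^2/v}.
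\]
Symmetric truncation and normalization show that this infinite matrix may be used in the definition of $F$. It is the sum of the rank one matrices formed from the orthogonal vectors $(\sqrt{d_m}\cos\alpha m)$ and $(\sqrt{d_m}\sin\alpha m)$. Its nonzero eigenvalues are therefore $(1\pm\varphi)/2$, where $\varphi:=\sum_md_m\cos2\alpha m$. Poisson summation gives
\begin{gather*}
Z=\sqrt{\pi v/2}\,\sum_j\xi^{j^2},\qquad\sum_mm^2d_m\le\frac v4,\qquad0<\varphi\le\sum_je^{-v(\alpha-\pi j)^2/2},\\
c(\rho)=e^{-1/(2v)}\cos^2\alpha\cdot\sum_j(-1)^j\xi^{j^2}\Big/\sum_j\xi^{j^2}.
\end{gather*}
Since $\alpha^2<0.06$, we obtain
\[
-\log c(\rho)\le\frac1{2v}+\alpha^2+\frac{\alpha^4}5+4.01\xi<\frac{0.627}v=w.
\]
Moreover, $H(\rho)\le\log Z+\frac12\le\frac12\log(\pi ev/2)+0.0001$. Finally, $\varphi\le e^{-1/16}+0.0002<0.93962$, which gives $S(\rho)>0.1353$. The lemma follows because $0.627\cdot(\pi e/2)\cdot e^{-0.2704}<2.045$.
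\end{proof}

Every $u\ge u_0:=e^{0.3}/0.6=2.2497\ldots$ can be written as $u=e^w/(2w)$ with $0<w\le0.3$. With this choice of $w$, Lemma~\ref{gauss} gives
\begin{align*}
\int_{u_0}^\infty\frac{F(u)-u}{u^2}\,du&\ge\int_0^{0.3}\Big(\frac{e^{-w}-1}w-e^{-w}\log\frac{2.045}w\Big)(1-w)\,dw\\
&=\sum_{j\ge1}\frac{(-0.3)^j}{j\cdot j!}-1.7+e^{-0.3}\Big(2-0.3\log\frac{2.045}{0.3}\Big)>-0.92387.
\end{align*}
As $\log u_0<0.81083$, it follows that
\[
b(1)>-0.7347+\int_0^{u_0}\frac{F(u)}{u^2}\,du.
\]
For the remaining range we use the states of rank one in the table below, where $\psi$ is to be normalized. The entries for $c$ are rounded down and those for $\chi$ are rounded up. The last column is a lower bound for $\int_{u_1}^{u_2}(cu-\chi)u^{-2}du=c\log(u_2/u_1)-\chi(1/u_1-1/u_2)$.
\[
\begin{array}{l|l|l|l|l}
\psi&c&\chi&[u_1,u_2]&\text{integral}\\\hline
(1,400,1)&0.004999&0.0001623&[0.03,\,0.125]&0.0030\\
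(1,100,1)&0.019996&0.002042&[0.125,\,0.28]&0.0070\\
(1,40,1)&0.04993&0.01046&[0.28,\,0.5]&0.0125\\
(1,20,1)&0.09950&0.03480&[0.5,\,0.72]&0.0150\\
(1,12,1)&0.16438&0.08188&[0.72,\,1]&0.0221\\
(1,18,135,18,1)&0.25939&0.17444&[1,\,1.25]&0.0229\\
(1,12,56,12,1)&0.39929&0.35214&[1.25,\,1.6]&0.0369\\
(1,8,25,8,1)&0.55099&0.59238&[1.6,\,1.9]&0.0362\\
(1,6,14,6,1)&0.66666&0.81130&[1.9,\,u_0]&0.0462
\end{array}
\]
The last column adds up to $0.2018$. Hence $b(1)>-0.533$, and the proof of Theorem~\ref{main} is complete.

\section{Proof of Theorem~\ref{beyond}}

Let $\nu_1(\sigma)$ be given by \eqref{nu} with $F_1$ in place of $F$. The first lemma is the counterpart for states on $\Z$ of the gain from mixing found in \cite{AG}; compare also \cite[Theorem 1.9]{DYZZ}.

\begin{lem}\label{strict}
We have $F(u)>F_1(u)$ for every $u>0$. In particular, $\nu(\sigma)>\nu_1(\sigma)$.
\end{lem}

\begin{proof}
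By Lemma~\ref{smallu}, $a:=F_1(u)/(2u)$ is positive. Let $\psi\ge0$ be a unit vector that is nearly extremal for $F_1(u)$, so that $c:=c(\psi\psi^*)\ge a$. Put $\tilde\psi_m:=(-1)^m\psi_m$ and, for $0<\delta<1/2$,
\[
\rho:=(1-\delta)\psi\psi^*+\delta\tilde\psi\tilde\psi^*.
\]
Then $H(\rho)=H(\psi\psi^*)$ and $c(\rho)=(1-2\delta)^2c\ge c-4\delta$. If $w$ is the sum of $\psi_m^2$ over odd $m$, then $c^2\le4w(1-w)=1-\langle\psi,\tilde\psi\rangle^2$ by the Cauchy--Schwarz inequality. The product of the two nonzero eigenvalues of $\rho$ is $\delta(1-\delta)(1-\langle\psi,\tilde\psi\rangle^2)$, so both are at least $q:=\delta a^2/2$. Hence $S(\rho)\ge q\log(1/q)$. Taking the supremum over $\psi$, we get
\[
F(u)\ge F_1(u)+q\log(1/q)-4u\delta,
\]
which exceeds $F_1(u)$ when $\delta$ is small.
\end{proof}

For the comparison with GCD sums, we need to know that they are controlled by states of rank one.

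\begin{lem}\label{gcd}
For fixed $1/2<\sigma<1$ and $N\to\infty$,
\[
\tfrac12\log Q_\sigma(N)\le(\nu_1(\sigma)+o(1))\frac{(\log N)^{1-\sigma}}{(\log_2N)^\sigma}.
\]
\end{lem}

\begin{proof}
In this proof, $L:=\log N$. Given $f$, we introduce a variable $z_p$ on the unit circle for each prime dividing some element of its support, and we set $R(z):=\sum_nf(n)\prod_{p^j\|n}z_p^j$. If $dz$ is normalized Haar measure, then $d\omega:=|R|^2dz$ is a probability measure, and $d\omega\le N\,dz$. As in \cite{ABS}, the GCD sum is a Poisson integral, namely
\[
\int\prod_p\frac{1-p^{-2\sigma}}{|1-p^{-\sigma}z_p|^2}\,d\omega\ll\int e^{2A+2A'}d\omega.
\]
Here $A$ and $A'$ are the parts of $\sum_pp^{-\sigma}\operatorname{Re}z_p$ with $p\le Z$ and $p>Z$, respectively, where $Z:=L^{1/(2\sigma-1)}$. Since $I_0(x)\le e^{x^2/4}$,
\[
\Big(\int e^{2LA'}d\omega\Big)^{1/L}\le\exp\Big(1+L\sum_{p>Z}p^{-2\sigma}\Big)\ll1.
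\]
By H\"older's inequality, the GCD sum is $\ll(\int e^{sA}d\omega)^{2/s}$ with $s:=2L/(L-1)$.

We expand $e^{sA}$ and set $J:=\lceil L^{2/3}\rceil$. For $j>J$ and $k:=\max(j,L)$, Khinchin's inequality gives $\int|A|^jd\omega\le(N\int|A|^kdz)^{j/k}\le(C_\sigma\sqrt k)^j$. These terms therefore contribute $O(1)$. For $j\le J$, we have $\int A^jd\omega\le\|A_J\|^j$. Here $A_J$ is the compression of multiplication by $A$ to the span of the monomials reached from those of $R$ by at most $J$ multiplications by $z_p^{\pm1}$, $p\le Z$, and $\|A_J\|$ is its operator norm. Consequently, the GCD sum is $\ll\exp(2\|A_J\|)$.

There are at most $N(2Z+1)^J=N^{1+o(1)}$ such monomials, and we index them by positive rationals. The matrix of $A_J$ is symmetric with nonnegative entries, so
\[
\|A_J\|=\sum_{p\le Z}p^{-\sigma}\sum_ng(n)g(pn)
\]
for some unit vector $g\ge0$. Choose $n$ with probability $g(n)^2$, and let $H_p$ be the conditional entropy of the exponent of $p$ in $n$, given all the other exponents. Applying the definition of $F_1$ on each progression $\{np^j:j\in\Z\}$, we get
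\[
u\sum_ng(n)g(pn)\le F_1(u)+H_p.
\]
By the chain rule, $\sum_pH_p$ is at most the entropy of $n$, hence at most $(1+o(1))L$. We take $u=(x/p)^\sigma$ with $x:=\lambda L\log L$, where $\lambda$ is defined by \eqref{lambda} with $F_1$ in place of $F$. Since $F_1$ is monotone and $F_1(u)\ll\min(u,u^2)$, the prime number theorem gives
\[
x^\sigma\|A_J\|\le(1+o(1))L+\sum_pF_1\big((x/p)^\sigma\big)=\Big(\frac1{1-\sigma}+o(1)\Big)L.
\]
The lemma follows because $\nu_1(\sigma)=\lambda^{-\sigma}/(1-\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{beyond}]
The second assertion follows from \eqref{fixed} and Lemmas~\ref{strict} and~\ref{gcd}, for any $\eta>0$ with $1+2\eta<\nu(\sigma)/\nu_1(\sigma)$.

For the first, let $\rho$ be a real state and $\psi_m:=\sqrt{d_m}$. The inequality between the arithmetic and geometric means gives $2\sum_m\rho_{m,m+1}\le c(\rho)+c(\psi\psi^*)$. Also, $2H(\rho)-S(\rho)=\chi(\rho)+\chi(\psi\psi^*)$. Hence
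\[
u\sum_m\rho_{m,m+1}-\Big(H(\rho)-\frac12S(\rho)\Big)\le\frac{F(u)+F_1(u)}2.
\]
The quotient \eqref{eplus} is invariant under dilations, so we may assume that its denominator is $1$. Then \eqref{weak}, applied with $(F+F_1)/2$, and Lemma~\ref{strict} give
\[
\mathcal E_\sigma^+\le\Big(\frac{\nu(\sigma)^{1/\sigma}+\nu_1(\sigma)^{1/\sigma}}2\Big)^\sigma<\nu(\sigma).\qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} does not establish the lower bounds conjectured in \cite{GS,La}. The gap is largest when $\sigma\searrow1/2$, where Lamzouri's constant has order $(2\sigma-1)^{-1/2}$. Lemma~\ref{smallu} shows that a better choice of states will not close it: $F(u)$ is smaller than $\log I_0(u)\sim u^2/4$ by a factor $\log(1/u)$, and higher rank does not affect its leading term. Accordingly, on the critical line, Lemma~\ref{product} with the states of Subsection~\ref{half} (for $\sigma=1/2+1/\log_2T$) recovers the constant $\sqrt2$ of \cite{BT} but does not improve it. A logarithm of the same kind separates the known upper bounds for binary codes of low rate from the Gilbert--Varshamov bound. This analogy suggests that substantial further progress will need either a major advance in coding theory or Diophantine information about the numbers $\log p$, of which Lemma~\ref{measure} uses none.

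Our large values occur near differences $t-t'$, and for this reason the method requires long intervals. In particular, it says nothing about $[T/2,T]$, the interval for which the range $\sigma\ge3/4$ of \cite[Theorem 1]{BS} is stated.\footnote{In Section 4.3 of the arXiv version of \cite{BS}, the choice $x=\log T/(2\log_2T)$ makes $x^{1-\sigma}/\log x$ of order $(\log T)^{1-\sigma}/(\log_2T)^{2-\sigma}$. The argument given there thus appears to yield this smaller order on $[T/2,T]$.}

\end{document}
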